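# The Eisenbud–Huneke–Ulrich conjecture in every characteristic, and the torsion of symmetric powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I\subset K[x_1,\dots,x_n]$ be an $\mathfrak m$-primary ideal generated in degree $d$ whose resolution is linear for $s$ steps. Eisenbud, Huneke and Ulrich conjectured that $I^t=\mathfrak m^{td}$ for $t\ge (n-1)/s$. Yang recently proved this in characteristic zero. We prove it over every field. It follows from a sharp bound for all powers of an $\mathfrak m$-primary ideal in any positively graded algebra. We also obtain versions for ideals of dimension one and for symmetric powers. Finally, we disprove the conjecture of Eisenbud and Ulrich on the torsion in the symmetric algebra of an ideal with linear resolution.

## 1. Introduction

Let $K$ be a field, $S=K[x_1,\dots,x_n]$ with the standard grading, and $\mathfrak m=(x_1,\dots,x_n)$. For a graded module $M$, put $\operatorname{end}M=\sup\{e:M_e\ne0\}$. An ideal $I$ generated in degree $d\geq 1$ is *linear for $s$ steps* if $\operatorname{end}\operatorname{Tor}_j(I,K)\le d+j$ for all $j\le s$. For $s=1$ this means that $I$ is linearly presented.

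We consider two conjectures from [EHU]. Statement numbers refer to the arXiv version of that paper.

**Conjecture 1** (Eisenbud–Huneke–Ulrich; last assertion of Conjecture 1.5, and Conjecture 1.4 in the journal version). *If $I$ is $\mathfrak m$-primary, generated in degree $d$, and linear for $s\ge1$ steps, then $I^t=\mathfrak m^{td}$ for all $t\ge(n-1)/s$.*

**Conjecture 2** (Eisenbud–Ulrich; second assertion of Conjecture 1.6). *If $I$ has a linear resolution and is of linear type on the punctured spectrum, then the torsion of $\operatorname{Sym}I$ is annihilated by $\mathfrak m$.*

### Previous results

Over an arbitrary field, [EHU] proves the following.

- Conjecture 1 holds for monomial ideals, for $s\ge(n-1)/2$, and for $t\gg0$.
- If $\dim S/I\le1$ and $s\ge(n-1)/2$, then $I^2$ has a linear resolution.
- If $I$ is $\mathfrak m$-primary and $s\ge n/2$, then the torsion of $\operatorname{Sym}^tI$ is concentrated in degree $td$. In particular, Conjecture 2 holds for $\mathfrak m$-primary ideals.

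In characteristic zero, Yang proved Conjecture 1, first for $s=1$ [Y2] and then in general [Y3]. His proof uses that Schur complexes are direct summands of tensor powers, which fails in positive characteristic. For powers below the threshold, [Y1, Theorem 1.3 and Lemma 2.2] gives, again in characteristic zero,

$$\operatorname{reg}I^t\le t+(d-1)\Big(\Big\lceil \frac n{s+1}\Big\rceil+t-1\Big).\tag{1}$$

To my knowledge, Conjecture 1 in positive characteristic and Conjecture 2 have remained open.

### New results

Throughout, $R$ is a Noetherian $\mathbb N$-graded ring with $R_0=K$, of dimension $n\ge1$, and $\mathfrak m=R_{>0}$. For a homogeneous ideal $I$, put

$$a^*(R)=\max_q\operatorname{end}H^q_{\mathfrak m}(R),\qquad \tau_j(I)=\max_{i\le j}\operatorname{end}\operatorname{Tor}^R_i(I,K).$$

**Theorem A.** *Let $I\subset R$ be a homogeneous $\mathfrak m$-primary ideal. Let $k\ge t\ge1$, and let $s_1,\dots,s_k\ge0$ be integers with $\sum_a(s_a+1)\ge n+t-1$. Then*

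$$\operatorname{end}(R/I^t)\le a^*(R)+\tau_{s_1}(I)+\dots+\tau_{s_k}(I).$$

For $R=S$ we have $a^*(S)=-n$ and $\operatorname{reg}I^t=\operatorname{end}(S/I^t)+1$. Since $S/I$ is Cohen–Macaulay, $\tau_j(I)$ is the largest degree of a minimal $j$-th syzygy for $j\le n-1$. Taking $t$ of the $s_a$ equal to $j$, and a further $n-1-tj$ equal to $0$, gives

$$\operatorname{reg}I^t\le t\,\tau_j(I)+(n-1-tj)\,\tau_0(I)-(n-1)\qquad(tj\le n-1).$$

This is the regularity inequality conjectured at the end of [EHU, Conjecture 1.4].

**Theorem B.** *Let $K$ be any field. Let $I\subset S$ be $\mathfrak m$-primary, generated in degree $d$, and linear for $s\geq 1$ steps. Then for all $t\ge1$,*

$$\operatorname{reg}I^t\le t+(d-1)\max\Big\{t,\Big\lceil\frac{n+t-1}{s+1}\Big\rceil\Big\}.\tag{2}$$

*In particular, Conjecture 1 holds in every characteristic.*

The bound (2) improves (1) in characteristic zero as well. The next theorem extends the two "half-way linear" results of [EHU] quoted above to all values of $s$.

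**Theorem C.** *Let $I\subset S$ be generated in degree $d$ and linear for $s\ge1$ steps. If $s=1$, assume that $\operatorname{char}K=0$ or $\operatorname{char}K>n$.*

1. *If $\dim S/I\le1$, then $I^t$ has a linear resolution for all $t\ge(n-1)/s$.*
2. *If $I$ is $\mathfrak m$-primary, then the torsion of $\operatorname{Sym}^tI$ is concentrated in degree $td$ for all $t\ge n/s$.*

I do not know whether the assumption on the characteristic for $s=1$ is needed in Theorem C.

**Theorem D.** *Conjecture 2 is false. If $\operatorname{char}K\ne2$, there is an ideal $I$ generated by ten cubics in five variables which has a linear resolution and is locally a complete intersection on the punctured spectrum, but for which $\mathfrak m$ does not annihilate the torsion of $\operatorname{Sym}^2I$.*

### The method

Our method has a parallel in Hayasaka's work on normality of ideals [H]. He transports the vanishing of local cohomology above the $a$-invariant along a filter-regular joint reduction. The final quotient is torsion, so it equals its own zeroth local cohomology and vanishes in an explicit range of degrees. Only the total length of the reduction is prescribed, and its type can be chosen to suit the problem.

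In terms of complexes, this uses a tensor product of two-term Koszul complexes which is exact off the irrelevant locus. We use instead a tensor product of truncations of a free resolution $F$ of $R/I$,

$$C=F_{\le p_1}\otimes\dots\otimes F_{\le p_k}.$$

Again only the total length matters for the vanishing (Section 2). The main new step, in Section 3, shows that the homology of $C$ controls the powers of $I$ as soon as every $p_a\ge2$. It uses a product on $F$ and requires no division.

**Conventions.** "Degree" means internal degree, and "position" means homological degree. We write $|x|$ for the position of $x$. Tensor products are over the ambient ring, and all maps preserve degree.

## 2. Transporting the vanishing

The following lemma plays the role of the propagation of vanishing along filter-regular sequences in [H, Section 2]. The diagram chase is of a standard kind, going back to [GLP]. Tensor powers of a truncated linear complex also occur in [Y3].

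**Lemma 2.1.** *For $1\le a\le k$, let $G^a$ be a complex of finitely generated graded free $R$-modules in positions $0,\dots,p_a$. Suppose that $H_q(G^a)$ has finite length for $q<p_a$. Put $C=G^1\otimes\dots\otimes G^k$, and let $0\le i\le\sum_a p_a-n$. Then*

$$\operatorname{end}H_i(C)\le\max_{0\le q\le n}\operatorname{end}H^q_{\mathfrak m}(C_{i+q}).\tag{3}$$

*Suppose in addition that $R=S$, that each $G^a_0=S$, and that $G^a_q$ is generated in degree $d+q-1$ for $q\ge1$, where $d\geq 1$. Then*

$$\operatorname{end}H_i(C)\le i+k(d-1).\tag{4}$$

*Proof.* Let $\mathfrak p\ne\mathfrak m$ be a prime. The free complex $G^a_{\mathfrak p}$ is exact in positions below $p_a$. It is therefore the direct sum of a contractible complex and a free module in position $p_a$. Hence $C_{\mathfrak p}$ is exact in positions below $\sum p_a$. In particular, $H_q(C)$ has finite length for $q<i+n$.

Let $B_q\subset C_q$ be the module of boundaries and $W_q=C_q/B_q$. There are exact sequences

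$$0\to B_q\to C_q\to W_q\to0,\qquad 0\to H_{q+1}(C)\to W_{q+1}\to B_q\to0.$$

Let $e$ exceed the right side of (3). We show that $H^q_{\mathfrak m}(W_{i+q})_e=0$ by descending induction on $q$. This is clear for $q>n$. For $0\le q\le n$, consider the exact sequences

$$H^q_{\mathfrak m}(C_{i+q})\to H^q_{\mathfrak m}(W_{i+q})\to H^{q+1}_{\mathfrak m}(B_{i+q}),$$

$$H^{q+1}_{\mathfrak m}(W_{i+q+1})\to H^{q+1}_{\mathfrak m}(B_{i+q})\to H^{q+2}_{\mathfrak m}(H_{i+q+1}(C)).$$

The last module is zero, because either $q+2>n$ or $H_{i+q+1}(C)$ has finite length. The first module in each sequence vanishes in degree $e$, by the choice of $e$ and by induction respectively. This completes the induction.

Since $H_i(C)$ has finite length, it is contained in $H^0_{\mathfrak m}(W_i)$. This proves (3).

Under the additional hypotheses, only $q=n$ contributes to (3). The module $C_{i+n}$ is generated in degrees at most $i+n+k(d-1)$, and $\operatorname{end}H^n_{\mathfrak m}(S)=-n$. This gives (4). ∎

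## 3. Finding the powers in a tensor product

A *complex with product* is a complex

$$F:\quad\cdots\to F_2\to F_1\to F_0=R$$

of finitely generated graded free modules, together with a chain map $\mu:F\otimes F\to F$ satisfying $\mu(1\otimes x)=\mu(x\otimes1)=x$. Neither associativity nor commutativity is required.

The next fact is well known; see [BE].

**Lemma 3.1.** *The minimal graded free resolution $F$ of $R/I$ has a product.*

*Proof.* The unit conditions define a chain map on the subcomplex $F\otimes F_0+F_0\otimes F$. As a module, this subcomplex has the free complement $\bigoplus_{a,b\ge1}F_a\otimes F_b$. We extend $\mu$ by induction on position. If $w$ is a homogeneous basis element of the complement, then $\mu(\partial w)$ is a cycle in position $|w|-1\ge1$. It is therefore a boundary. Define $\mu(w)$ to be a preimage of the same degree as $w$. ∎

Fix a complex with product $F$. Put $E=\operatorname{coker}(F_2\to F_1)$, and let $\varepsilon:E\to R$ be induced by the differential. For $j\ge1$, put

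$$\lambda_j=1\otimes\varepsilon:\ E^{\otimes j}\longrightarrow E^{\otimes(j-1)}.$$

The composite $\lambda_1\cdots\lambda_t:E^{\otimes t}\to R$ has image $\varepsilon(E)^t$. If $F$ resolves $R/I$, then $E=I$ and this image is $I^t$.

Let $P=F/F_0$ and $D^j=P^{\otimes(j-1)}\otimes F$. The complex $P^{\otimes j}$ is zero in positions below $j$, and $H_j(P^{\otimes j})=E^{\otimes j}$. The exact sequence of complexes

$$0\to P^{\otimes(j-1)}\to D^j\to P^{\otimes j}\to0$$

therefore gives an exact sequence

$$H_j(D^j)\longrightarrow E^{\otimes j}\xrightarrow{\ \pm\lambda_j\ }E^{\otimes(j-1)}\longrightarrow H_{j-1}(D^j)\longrightarrow0.\tag{5}$$

**Lemma 3.2.** *The projection $\pi:F^{\otimes j}\to D^j$ has a section $\sigma$ which is a chain map and satisfies*

$$\sigma\big((D^j)_{j-1+c}\big)\subset(F_{\le c+2})^{\otimes j}\qquad\text{for all }c\ge0.$$

The point is that the bound $c+2$ does not depend on $j$. The construction imitates the usual expression of noncommutative differential forms as tensors.

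*Proof.* The chain map $F\to F\otimes F$ given by $x\mapsto x\otimes1-1\otimes x$ kills $F_0$. It thus induces a chain map $\delta:P\to F\otimes F$. Let $\sigma$ be the composite

$$P^{\otimes(j-1)}\otimes F\xrightarrow{\ \delta^{\otimes(j-1)}\otimes1\ }F^{\otimes(2j-1)}=F\otimes(F\otimes F)^{\otimes(j-1)}\xrightarrow{\ 1\otimes\mu^{\otimes(j-1)}\ }F^{\otimes j}.$$

The middle equality regroups the factors without permuting them. Each map is a chain map, so $\sigma$ is one too.

Explicitly, $\sigma(x_1\otimes\dots\otimes x_{j-1}\otimes y)$ is a sum of $2^{j-1}$ terms. In each term, $x_a$ is placed either in slot $a$ with sign $+$, or in slot $a+1$ with sign $-$. The element $y$ is placed in slot $j$. A slot receiving two elements contains their product, and an empty slot contains $1$.

Suppose that in some term an $x_a$ is moved to slot $a+1$, and take the least such $a$. Then slot $a$ is empty. Since $a\le j-1$, the map $\pi$ kills this term. Only the term with no moves survives, so $\pi\sigma=\mathrm{id}$.

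In position $j-1+c$ we have $\sum_a(|x_a|-1)+|y|=c$, and all these summands are nonnegative. Each slot receives at most two elements, so its content has position at most $c+2$. ∎

**Proposition 3.3.** *Let $C=F_{\le p_1}\otimes\dots\otimes F_{\le p_k}$ with all $p_a\ge2$. Let $1\le j\le k$ and $e\in\mathbb Z$.*

*(a) If $H_{j-1}(C)_e=0$, then $\lambda_j$ is surjective in degree $e$.*

*(b) If $H_j(C)_e=0$ and all $p_a\ge3$, then $\lambda_j$ is injective in degree $e$.*

*(c) If $H_j(C)_e=0$ and $j!\ne0$ in $K$, then $\lambda_j$ is injective on the symmetric tensors of degree $e$.*

*Proof.* Regard $C$ as a subcomplex of $F^{\otimes k}$. The chain map

$$\iota:F^{\otimes j}\to F^{\otimes k},\qquad w\mapsto w\otimes1\otimes\dots\otimes1,$$

has a left inverse which is a chain map: apply $\mu$ repeatedly to the last two factors. This has the following consequence.

> $(*)$ Let $w\in F^{\otimes j}$ be a cycle of position $i$ and degree $e$. If $\iota(w)\in C$ and $H_i(C)_e=0$, then $w$ is a boundary in $F^{\otimes j}$.

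(a) Let $z\in(D^j)_{j-1}$ be a cycle of degree $e$. Lemma 3.2 with $c=0$ gives $\iota\sigma(z)\in C$. By $(*)$, the cycle $\sigma(z)$ is a boundary, and hence so is $z=\pi\sigma(z)$. Thus $H_{j-1}(D^j)_e=0$, and (5) gives the claim.

(b) Let $\xi\in\ker\lambda_j$ have degree $e$. By (5), it is the image of a cycle $z\in(D^j)_j$ of degree $e$. Then $w=\sigma(z)$ is a cycle whose image in $H_j(P^{\otimes j})$ is $\xi$. Lemma 3.2 with $c=1$ gives $\iota(w)\in C$. By $(*)$, the cycle $w$ is a boundary, so $\xi=0$.

(c) Let $\xi\in\ker\lambda_j$ be symmetric of degree $e$, and construct $w$ as in (b). The symmetric group $\mathfrak S_j$ acts on $F^{\otimes j}$ by chain maps, with the Koszul sign rule. Put

$$w'=\frac1{j!}\sum_{g\in\mathfrak S_j}\operatorname{sgn}(g)\,g(w).$$

On $F_1^{\otimes j}$, the operator $\operatorname{sgn}(g)g$ is the ordinary permutation of factors. Hence the cycle $w'$ also maps to $\xi$.

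Consider a summand $F_{q_1}\otimes\dots\otimes F_{q_j}$ with $\sum q_a=j$. If two of the $q_a$ are zero, the transposition of those slots fixes the summand elementwise, so the averaging operator kills it. Otherwise at most one $q_a$ is zero, and then every $q_a\le2$. Thus $w'\in(F_{\le2})^{\otimes j}$, and $(*)$ gives $\xi=0$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* Let $F$ be the minimal free resolution of $R/I$, with a product from Lemma 3.1. Put

$$p_a=s_a+1,\qquad C=F_{\le p_1}\otimes\dots\otimes F_{\le p_k},\qquad b=a^*(R)+\sum_a\tau_{s_a}(I).$$

Since $R/I$ has finite length, Lemma 2.1 applies to $C$. Every term of $C$ is generated in degrees at most $\sum_a\tau_{s_a}(I)$, and $\sum_ap_a-n\ge t-1$. By (3),

$$H_i(C)_e=0\qquad\text{for }0\le i\le t-1\text{ and }e>b.\tag{6}$$

We argue by induction on $t$. If $t=1$, the result follows from (6), because $H_0(C)=R/I$. Let $t\ge2$ and $e>b$.

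Suppose first that all $s_a\ge1$. By (6) and Proposition 3.3(a), the maps $\lambda_1,\dots,\lambda_t$ are all surjective in degree $e$. Their composite has image $I^t$, so $R_e\subset I^t$.

Otherwise we may assume that $s_k=0$. The induction hypothesis applies to $t-1$ and $s_1,\dots,s_{k-1}$. It gives $R_{e'}\subset I^{t-1}$ for all $e'>b-\tau_0(I)$. In particular $R_e\subset I$. If $f_1,\dots,f_m$ are minimal homogeneous generators of $I$, then

$$R_e=\sum_if_iR_{e-\deg f_i}\subset I\cdot I^{t-1}=I^t.\qquad∎$$

*Proof of Theorem B.* Let $k=\max\{t,\lceil(n+t-1)/(s+1)\rceil\}$. Then $k\le n+t-1\le k(s+1)$. We can therefore choose $0\le s_a\le s$ with $\sum_{a=1}^k(s_a+1)=n+t-1$. Since $\tau_{s_a}(I)\le d+s_a$, Theorem A gives

$$\operatorname{end}(S/I^t)\le-n+k(d-1)+(n+t-1).$$

This is (2). If $ts\ge n-1$, then $k=t$, so $(S/I^t)_{td}=0$. As $I^t$ is generated in degree $td$, it equals $\mathfrak m^{td}$. ∎

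**Sharpness.** Let $J=(x_1^c,\dots,x_n^c)$ with $c\ge2$. Then $\operatorname{end}(S/J^t)=(n+t-1)c-n$, and $\tau_j(J)=(j+1)c$ for $j\le n-1$. So Theorem A is an equality for $J$ whenever all $s_a\le n-1$ and $\sum(s_a+1)=n+t-1$.

Now let $1\le s\le n-1$ and $d=(s+1)(c-1)+1$. The truncation $I=J\mathfrak m^{d-c}$ is linear for $s$ steps [EHU, Proposition 1.7]. Since $I^t=(J^t)_{\ge td}$, we get

$$\operatorname{reg}I^t=t+(d-1)\max\Big\{t,\frac{n+t-1}{s+1}\Big\}.$$

Thus (2) is attained whenever $s+1$ divides $n+t-1$. Moreover $I^t\ne\mathfrak m^{td}$ for every $1\le t<(n-1)/s$.

## 5. Symmetric powers and ideals of dimension one

**Proposition 5.1.** *Let $F$ be a complex with product over $S$ whose homology modules have finite length. Let $s,d\ge1$, and suppose that $F_q$ is generated in degree $d+q-1$ for $1\le q\le s+1$. Assume that $s\ge2$ or that $n!\ne0$ in $K$.*

*Then for every $t\ge n/s$, the map $\operatorname{Sym}^tE\to S$ induced by $\varepsilon$ has image $\mathfrak m^{td}$, and its kernel is concentrated in degree $td$.*

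*Proof.* We first treat $t=\lceil n/s\rceil$. Let $C=(F_{\le s+1})^{\otimes t}$. Since $t(s+1)-n\ge t$, inequality (4) gives

$$\operatorname{end}H_i(C)\le i+t(d-1)\qquad(0\le i\le t).\tag{7}$$

For $i\le t-1$ the right side is less than $td$. By Proposition 3.3(a), the map $E^{\otimes t}\to S$ is surjective in degrees at least $td$. Its source is generated in degree $td$, so its image is $\mathfrak m^{td}$.

Let $e>td$. By (7), $H_j(C)_e=0$ for all $j\le t$.

- If $s\ge2$, Proposition 3.3(b) shows that $E^{\otimes t}\to S$ is injective in degree $e$.
- If $s=1$, then $t=n$ and $t!\ne0$ in $K$. Each $\lambda_j$ takes symmetric tensors to symmetric tensors. By Proposition 3.3(c), the map $E^{\otimes t}\to S$ is injective on symmetric tensors of degree $e$. These tensors surject onto $(\operatorname{Sym}^tE)_e$.

In both cases $\operatorname{Sym}^tE\to S$ is injective in degree $e$. This proves the assertion for $t=\lceil n/s\rceil$. The case $j=1$ also shows that $\varepsilon$ is injective in degrees above $\lceil n/s\rceil d$.

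Now assume the assertion for some $t\ge n/s$, and let $N=\ker(\operatorname{Sym}^tE\to S)$. Consider the maps

$$E\otimes\operatorname{Sym}^tE\longrightarrow E\otimes\mathfrak m^{td}\longrightarrow E\xrightarrow{\ \varepsilon\ }S.$$

The kernel of the first map is a quotient of $E\otimes N$, which is concentrated in degree $(t+1)d$. The kernel of the second is $\operatorname{Tor}_1(E,S/\mathfrak m^{td})$. This is a subquotient of $F_2\otimes S/\mathfrak m^{td}$, so it vanishes in degrees above $(d+1)+(td-1)=(t+1)d$. The third map is injective in those degrees as well.

The composite factors through the surjection $E\otimes\operatorname{Sym}^tE\to\operatorname{Sym}^{t+1}E$. Hence $\operatorname{Sym}^{t+1}E\to S$ is injective in degrees above $(t+1)d$. Its image is $\varepsilon(E)\mathfrak m^{td}$. This equals $\mathfrak m^{(t+1)d}$, because $\varepsilon(E)$ is generated in degree $d$ and contains $\mathfrak m^{td}$. ∎

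*Proof of Theorem C.* Let $F$ be the minimal free resolution of $S/I$, with a product. The torsion of $\operatorname{Sym}^tI$ is the kernel of $\operatorname{Sym}^tI\to I^t$. So part 2 is Proposition 5.1 applied to $F$.

For part 1 we may assume that $n\ge2$ and, after extending scalars, that $K$ is infinite. As in [H], we cut by a filter-regular element. Choose a linear form $\ell\neq 0$ such that $S/(I,\ell)$ has finite length. Put $\bar S=S/(\ell)$, with maximal ideal $\bar{\mathfrak m}$, and $\bar F=F\otimes\bar S$.

The complex $\bar F$ inherits a product. If $\mathfrak p\ne\mathfrak m$ is a prime containing $\ell$, then $I\not\subset\mathfrak p$. Hence $F_{\mathfrak p}$ is split exact, and so is $\bar F_{\mathfrak p}$. Thus $\bar F$ has homology of finite length.

Apply Proposition 5.1 to $\bar F$, in $n-1$ variables, with $t\ge(n-1)/s$. Here $E=I/\ell I$, and the map to $\bar S$ factors as

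$$\operatorname{Sym}^t_{\bar S}(I/\ell I)\twoheadrightarrow I^t/\ell I^t\longrightarrow\bar S.$$

We obtain an exact sequence

$$0\to N'\to I^t/\ell I^t\to\bar{\mathfrak m}^{td}\to0$$

with $N'$ concentrated in degree $td$. Both outer modules have $td$-linear resolutions over $\bar S$, so the middle one does too. Since $\ell$ is a nonzerodivisor on $I^t$, the graded Betti numbers of $I^t$ over $S$ equal those of $I^t/\ell I^t$ over $\bar S$. ∎

Part 1 does not extend to dimension two, by an example of Conca [C]. The ideal

$$(z_1,z_2)^3+(x_1z_1^2,\ x_1z_2^2,\ x_2z_1z_2)\subset K[x_1,x_2,z_1,z_2]$$

has linear quotients, and hence a linear resolution. Its square has a minimal first syzygy in multidegree $x_1^2x_2^2z_1^2z_2^2$, of degree $8$.

## 6. The counterexample to Conjecture 2

The example is a hyperplane section of the Stanley–Reisner ideal of the real projective plane. Terai observed that this Stanley–Reisner ideal has a linear resolution while its square does not; see [C].

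*Proof of Theorem D.* Let $\Delta$ be the triangulation of $\mathbb{RP}^2$ with facets

$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.$$

Two facts can be read from this list.

- The link of each vertex is a $5$-cycle on the other five vertices.
- Of any two complementary triples, exactly one is a facet.

Let $J\subset T=K[x_1,\dots,x_6]$ be the Stanley–Reisner ideal of $\Delta$. Since $\operatorname{char}K\ne2$, the ring $T/J$ is Cohen–Macaulay [R]. Its $h$-vector is $(1,3,6)$, so $\operatorname{reg}T/J=2$. As $J$ contains no quadrics, it has a $3$-linear resolution. Its generators correspond to the ten triples that are not facets.

Put

$$\ell=x_1+\dots+x_6,\qquad S=T/(\ell),\qquad I=JS.$$

Each associated prime of $T/J$ is generated by three variables, so $\ell$ is a nonzerodivisor on $T/J$. Therefore $I\cong J/\ell J$, and $I$ has a linear resolution over $S$.

*The ideal $I$ is locally a complete intersection on the punctured spectrum.* Let $\mathfrak p\supset J+(\ell)$ be a prime of $T$ other than $(x_1,\dots,x_6)$. Since $\ell\in\mathfrak p$, at least two variables $x_a,x_b$ lie outside $\mathfrak p$. Write the link of $b$ in cyclic order as $a,v_1,v_2,v_3,v_4$. The link of the edge $ab$ consists of the two points $v_1$ and $v_4$. Hence

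$$J_{\mathfrak p}=(x_{v_1}x_{v_4},\ x_{v_2},\ x_{v_3})T_{\mathfrak p}.$$

These three elements and $\ell$ form a regular sequence in the local ring $T_{\mathfrak p}$. So $I_{\mathfrak p}$ is generated by a regular sequence. In particular, $I$ is of linear type on the punctured spectrum.

*A torsion element not killed by $\mathfrak m$.* Put $w=x_1\cdots x_6$ and $q_a=w/x_a$. No two non-facet triples are complementary, so $w\notin J^2$. For any $b\ne a$, write the link of $b$ as above. Then

$$x_bq_a=(x_bx_{v_1}x_{v_3})(x_bx_{v_2}x_{v_4})\in J^2.$$

It follows that $\ell q_a\equiv w\pmod{J^2}$ for every $a$. Consequently

$$g:=\ell(q_1-q_2)\in J^2.$$

On the other hand, $x_1(q_1-q_2)\equiv w\not\equiv0\pmod{J^2}$. Since $T$ is a domain, this gives $x_1g\notin\ell J^2$.

The natural map $\operatorname{Sym}^2_SI\to I^2$ factors as

$$\operatorname{Sym}^2_SI=(\operatorname{Sym}^2_TJ)\otimes_TS\twoheadrightarrow J^2/\ell J^2\twoheadrightarrow I^2.$$

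Let $u\in\operatorname{Sym}^2_SI$ be a preimage of the class of $g$. Since $\ell$ divides $g$, the image of $u$ in $I^2$ is zero, so $u$ is torsion. The image of $x_1u$ in $J^2/\ell J^2$ is nonzero. Hence $\mathfrak mu\ne0$. ∎

## 7. Virtually linear resolutions

Yang's theorem [Y3] holds under a weaker hypothesis than that of Conjecture 1, namely that $I$ is *virtually* linear for $s$ steps. This hypothesis provides a free complex

$$G:\quad G_{s+1}\to\dots\to G_1\to G_0=S$$

such that $\partial G_1=I$, the module $G_q$ is generated in degree $d+q-1$ for $q\ge1$, and $H_q(G)$ has finite length for $q\le s$. Such a complex need not have a product. In characteristic zero, the bound (2) holds in this setting too.

**Proposition 7.1.** *If $\operatorname{char}K=0$ and $I$ admits such a complex $G$, then (2) holds for all $t\ge1$.*

*Proof.* Take $k$ as in the proof of Theorem B, and put $C=G^{\otimes k}$. Fix $0\le i\le t-1$. By (4), $\operatorname{end}H_i(C)\le t-1+k(d-1)$.

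Define $\theta:C_i\to I^i/I^{i+1}$ by projecting to $G_1^{\otimes i}\otimes G_0^{\otimes(k-i)}$ and sending $y_1\otimes\dots\otimes y_i$ to the class of $\partial y_1\cdots\partial y_i$. This map kills boundaries. Indeed, contributions from a factor $G_2$ vanish because $\partial^2=0$, and contributions from an extra factor $G_1$ lie in $I^{i+1}$.

Let $0\ne f=\partial y\in I_d$. Then $\partial(y^{\otimes(i+1)})=fz$, where

$$z=\sum_{a=0}^i(-1)^a\,y^{\otimes a}\otimes1\otimes y^{\otimes(i-a)}.$$

Since $f$ is a nonzerodivisor, $z$ is a cycle. Moreover $\theta(z\otimes1\otimes\dots\otimes1)=\pm f^i$. In characteristic zero the powers $f^i$ generate $I^i$. So $I^i/I^{i+1}$ is a quotient of $H_i(C)$. This holds for every $i<t$, which gives $\operatorname{end}(S/I^t)\le t-1+k(d-1)$. ∎

For example, let $I_{a,b}\subset\mathbb C[x_0,\dots,x_b]$ be generated by the coefficients of $(x_0+x_1z+\dots+x_bz^b)^a$. It admits such a complex with $s=1$ and $d=a$ [RSWY, Section 3.2]. Proposition 7.1 gives

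$$\operatorname{reg}I_{a,b}^{\,t}\le\Big\lfloor\frac{b+t+1}2\Big\rfloor a-\Big\lfloor\frac{b-t+1}2\Big\rfloor\qquad(1\le t\le b).$$

Raicu, Sam, Weyman and Yang conjecture that equality holds, and prove it for $t=1,b-1,b$ [RSWY, Section 1]. We obtain their conjectured upper bound for every $t$. We do not prove the matching lower bound.
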